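\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\algA{{\mathbf A}}
\newcommand\algB{{\mathbf B}}
\newcommand\A{{\mathbb A}}
\newcommand\compNP{{\textsf{NP}}}
\DeclareMathOperator\CSP{CSP}
\DeclareMathOperator\Pol{Pol}
\newcommand\SDmeet{$\operatorname{SD}(\wedge)$}

\begin{document}

\title[Binary conservative structures]{A short proof of Kazda's theorem on
binary conservative structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kazda showed that the polymorphisms of a finite 3-conservative structure with
at most binary relations generate an \SDmeet{} variety as soon as they include
a Taylor operation. We prove this from the definitions, by means of one
explicit construction of a ternary polymorphism. The argument extends to
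infinite structures, which answers a question of Kazda.
\end{abstract}

\maketitle

\section{Introduction}

The complexity of the constraint satisfaction problem $\CSP(\A)$ over a finite
structure $\A$ is governed by the polymorphisms of $\A$. When these are
idempotent, the absence of a Taylor operation makes the problem
$\compNP$-complete~\cite{BJK}, while congruence meet semidistributivity
(\SDmeet{}) makes it solvable by local consistency
checking~\cite{barto-kozik}. Kazda~\cite{kazda} proved that one of these two
cases always occurs if $\A$ is 3-conservative and its relations are unary or
binary.

The purpose of this note is to give a short proof of that theorem. It rests on
the following remark: if $h$ is a ternary operation that always returns one of
its arguments, then two of the three elements
\[
  y,\qquad h(x,y,z),\qquad h(h(x,y,z),y,z)
\]
are equal. Taking the repeated value gives a new operation, which preserves
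every binary relation preserved by $h$ and cannot be affine on a two-element
set where $h$ is $x+y+z$.

The dichotomy for conservative CSPs is due to Bulatov~\cite{bulatov}, with a
shorter proof by Barto~\cite{barto}. Hell and Rafiey~\cite{hell-rafiey} proved
by combinatorial means that tractable conservative digraphs have bounded width.
Kazda's proof, the simplest one of the general theorem that we know of, rules
out affine (``blue'') pairs by repeatedly shrinking a primitive positive
definition of the parity relation. It also calls on Schaefer's theorem,
Bulatov's Three Operations Proposition, and a description of \SDmeet{} by weak
near unanimity terms. We need none of these tools. We do keep Kazda's plan of
excluding an affine pair, and our pigeonhole step is a form of his concluding
observation that majority preserves binary relations between two-element sets.
The closest earlier construction is that of Vodolazskiy~\cite{vodolazskiy}, who
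used a different explicit formula to turn a conservative Maltsev polymorphism
of binary relations into a majority one (see also~\cite{kazda-maltsev} for
digraphs). There the Maltsev identities must hold on the whole domain, whereas
our construction asks for no identities.

\section{Preliminaries}

A \emph{polymorphism} of a relational structure $\A$ on a set $A$ is an
operation on $A$ which, applied coordinatewise to tuples from a basic relation
of $\A$, yields a tuple from the same relation. The set $\Pol(\A)$ of all
polymorphisms contains the projections and is closed under composition.

We call $\A$ \emph{binary} if its basic relations have arity at most two, and
\emph{3-conservative} if every subset of $A$ with one, two or three elements is
a basic relation. In the latter case these subsets are subuniverses of the
algebra $(A,\Pol(\A))$. Thus all polymorphisms are idempotent, and the ternary
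ones satisfy $h(x,y,z)\in\{x,y,z\}$.

An $n$-ary operation $t$ is \emph{Taylor} if for each $k\le n$ it satisfies an
identity $t(u_1,\dots,u_n)\approx t(v_1,\dots,v_n)$, where the $u_i$ and $v_i$
are variables and $u_k$ differs from $v_k$. Such an operation does not restrict
to a projection on any two-element set.

A variety is \SDmeet{} if the congruences of each of its members satisfy
\[
  \alpha\wedge\beta=\alpha\wedge\gamma
  \quad\Longrightarrow\quad
  \alpha\wedge(\beta\vee\gamma)=\alpha\wedge\beta .
\]

A two-element subuniverse of an idempotent algebra is an \emph{affine pair} if,
once its elements are named $0$ and $1$, every term operation restricts on it
to a sum $\sum_{i\in S}x_i$ modulo $2$. Idempotence forces $|S|$ to be odd.

\section{Affine pairs}\label{secPairs}

In this section, $\algA$ is a finite algebra in which all subsets with one or
two elements are subuniverses. We show that a failure of \SDmeet{} produces an
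affine pair. This is a special case of known results on idempotent algebras
\cite{hobby-mckenzie,valeriote}, but it is easy to prove directly. The lemma
adapts an argument of Bulatov and Jeavons~\cite{bulatov-jeavons}, and the
proposition uses the usual term condition argument of commutator theory
(cf.~\cite{kearnes-szendrei}).

\begin{lemma}\label{lemEmbed}
Every algebra $\algB$ with at least two elements in the variety generated by
$\algA$ contains a copy of a two-element subalgebra of $\algA$.
\end{lemma}

\begin{proof}
Fix distinct $c,d\in B$. For binary terms $r,s$, let $D(r,s)$ be the set of all
$e\in A^2$ with $r(e)\neq s(e)$. Among the terms with $r(c,d)\ne s(c,d)$ (the
two variables are an example), choose $r,s$ with $D(r,s)$ minimal under
inclusion. Since $\algB$ satisfies the identities of $\algA$, there is some
$e\in D(r,s)$. We claim that
\[
  r(e)\mapsto r(c,d),\qquad s(e)\mapsto s(c,d)
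\]
embeds the subalgebra $\{r(e),s(e)\}$ of $\algA$ into $\algB$.

Let $q=f(q_1,\dots,q_n)$, where $f$ is a basic operation and each $q_i$ is $r$
or $s$. We must check that our map sends $q(e)$ to $q(c,d)$. We have
$q(e)\in\{r(e),s(e)\}$, say $q(e)=r(e)$. By idempotence, $q$ also agrees with
$r$ outside $D(r,s)$. Hence $D(q,r)\subsetneq D(r,s)$, and minimality gives
$q(c,d)=r(c,d)$, as required.
\end{proof}

\begin{proposition}\label{propAffine}
If the variety generated by $\algA$ is not \SDmeet{}, then $\algA$ has an
affine pair.
\end{proposition}

\begin{proof}
Take $\algB$ in the variety and congruences $\alpha,\beta,\gamma$ of $\algB$
that violate \SDmeet{}. After factoring out $\alpha\wedge\beta$, we may assume
that $\alpha\wedge\beta$ and $\alpha\wedge\gamma$ are the equality relation and
that $\alpha\wedge(\beta\vee\gamma)$ has a class with more than one element.
This class is a subuniverse by idempotence, so by Lemma~\ref{lemEmbed} it
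contains a copy $\{0,1\}$ of a subalgebra of $\algA$. We show that $\{0,1\}$ is
affine.

Let $f$ be an $n$-ary term. Call $\bar u\in B^{n-1}$ \emph{good} if
$f(0,\bar u)=f(1,\bar u)$. If $\bar u$ is good and $\bar v$ is coordinatewise
$\beta$-related to $\bar u$, then
\[
  f(0,\bar v)\mathrel\beta f(0,\bar u)=f(1,\bar u)\mathrel\beta f(1,\bar v).
\]
The two ends are also $\alpha$-related, because $0\mathrel\alpha 1$. They are
therefore equal, and $\bar v$ is good. The same holds with $\gamma$ in place of
$\beta$. Since $0$ and $1$ are connected by a chain of $\beta$- and
$\gamma$-steps, either all tuples in $\{0,1\}^{n-1}$ are good or none is.

So, on $\{0,1\}$, flipping the first argument of $f$ either never changes the
value or always changes it, and likewise for every other argument. As
$f(0,\dots,0)=0$, the operation $f$ is the sum of its arguments of the second
kind.
\end{proof}

\section{Main proof}

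Throughout this section, $\A$ is a binary 3-conservative structure. The next
lemma is the heart of the proof.

\begin{lemma}\label{lemStar}
Let $h$ be a ternary polymorphism of $\A$. For $x,y,z\in A$, put
\[
  u=h(x,y,z),\qquad v=h(u,y,z).
\]
Then at least two of $y,u,v$ are equal, and the operation $h^*$ that sends
$(x,y,z)$ to this repeated value is a polymorphism of $\A$.
\end{lemma}

\begin{proof}
We know that $u\in\{x,y,z\}$. If $u=x$, then $v=h(x,y,z)=u$. If $u=y$, there is
nothing to prove. If $u=z$, then $v=h(u,y,u)\in\{y,u\}$. Thus $h^*$ is well
defined, and it preserves unary relations because it returns one of its
arguments.

Let $R$ be a binary basic relation containing $(x,x')$, $(y,y')$ and $(z,z')$,
and define $u',v'$ from $x',y',z'$ as above. Since $h$ preserves $R$, the pairs
\[
  (y,y'),\qquad (u,u'),\qquad (v,v')
\]
lie in $R$. At least two of them have first entry $h^*(x,y,z)$, and at least
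two have second entry $h^*(x',y',z')$. Hence one of the three is
$(h^*(x,y,z),h^*(x',y',z'))$.
\end{proof}

\begin{proposition}\label{propNoAffine}
If $\A$ has a Taylor polymorphism $t$, then $(A,\Pol(\A))$ has no affine pair.
\end{proposition}

\begin{proof}
Suppose that $\{0,1\}$ is an affine pair. On this pair $t$ is not a projection,
so it is the sum of an odd number, at least three, of its arguments. Substitute
$x$ and $y$ for two of these arguments, and $z$ for all other arguments of $t$.
The result is a polymorphism $h$ equal to $x+y+z$ on $\{0,1\}$.

On $\{0,1\}$ we now have $u=x+y+z$ and $v=x$, so $h^*(x,y,z)$ is the majority
value of $y$, $x+y+z$ and $x$. In particular,
\[
  h^*(0,0,0)=h^*(0,0,1)\qquad\text{but}\qquad h^*(0,1,0)\neq h^*(0,1,1).
\]
No sum of variables behaves in this way, yet $h^*$ is a polymorphism by
Lemma~\ref{lemStar}. This is a contradiction.
\end{proof}

Propositions~\ref{propAffine} and~\ref{propNoAffine} together prove the
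theorem.

\begin{theorem}[Kazda~\cite{kazda}]\label{thmMain}
Let $\A$ be a finite 3-conservative structure whose basic relations are unary
or binary. If $\A$ has a Taylor polymorphism, then $(A,\Pol(\A))$ generates an
\SDmeet{} variety.
\end{theorem}

The consequence for complexity follows as in~\cite{kazda}, from two results
about finite structures that have finitely many basic relations, among them all
singletons. Such a structure has bounded width if its polymorphism algebra
generates an \SDmeet{} variety~\cite{barto-kozik}, and its CSP is
$\compNP$-complete if it has no Taylor polymorphism (\cite{BJK} with
\cite[Lemma~9.4]{hobby-mckenzie}).

\begin{corollary}[Kazda~\cite{kazda}]
Let $\A$ be a finite binary 3-conservative structure with finitely many basic
relations. Then $\CSP(\A)$ has bounded width if $\A$ has a Taylor polymorphism,
and is $\compNP$-complete otherwise.
\end{corollary}

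Examples in~\cite{kazda} show that Theorem~\ref{thmMain} fails if we allow
ternary relations or assume only 2-conservativity. Each example breaks one half
of Lemma~\ref{lemStar}. For the ternary relation $x+y+z=0$ over $\mathbb Z_2$,
the pigeonhole step fails. For $h=x+y+z$ on $\mathbb Z_2^2$ and distinct
$x,y,z$, the elements $y,u,v$ are distinct.

\section{Closing remarks}

If a polymorphism $h$ of a binary 3-conservative structure is the minority
operation on a two-element set, then $h^*(x,y,h(x,y,z))$ is the majority
operation on that set. Thus Lemma~\ref{lemStar} excludes the blue pairs
of~\cite{kazda} even in structures without a Taylor polymorphism.

Kazda asked whether his theorem holds for infinite structures, and expected
that it does not. Because $h^*$ is given by a formula, we can show that it
does.

\begin{theorem}
Theorem~\ref{thmMain} remains true when $A$ is infinite.
\end{theorem}

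\begin{proof}
We used finiteness only to choose a minimal set $D(r,s)$ in
Lemma~\ref{lemEmbed}. For this it suffices that the algebra has finitely many
binary term operations.

Let $t$ be a Taylor polymorphism of $\A$. Let $\algA_0$ be the algebra on $A$
whose basic operations are $t$ and the operations $h^*$, where $h$ runs through
the finitely many ternary operations obtained by substituting $x$, $y$ or $z$
for each argument of $t$. The proof of Proposition~\ref{propNoAffine} involves
only $t$ and one such $h^*$, so $\algA_0$ has no affine pair.

As the signature of $\algA_0$ is finite, its two-element subalgebras fall into
finitely many isomorphism classes. A binary term operation is determined by its
restrictions to one representative of each class, so there are finitely many
such operations. Proposition~\ref{propAffine} therefore applies, and $\algA_0$
generates an \SDmeet{} variety.

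Finally, each algebra in the variety generated by $(A,\Pol(\A))$ has a reduct
in the variety generated by $\algA_0$. Its congruence lattice is a sublattice
of the congruence lattice of that reduct, and so satisfies \SDmeet{}.
\end{proof}

The other question in~\cite{kazda} concerns 2-conservative digraphs. Our method
does not settle it, since Lemma~\ref{lemStar} needs three-element subuniverses.

\begin{thebibliography}{99}

\bibitem{barto}
L.~Barto, \emph{The dichotomy for conservative constraint satisfaction problems
revisited}, Proc. LICS 2011, 301--310.

\bibitem{barto-kozik}
L.~Barto and M.~Kozik, \emph{Constraint satisfaction problems solvable by local
consistency methods}, J. ACM \textbf{61} (2014), Article 3.

\bibitem{bulatov}
A.~Bulatov, \emph{Complexity of conservative constraint satisfaction problems},
ACM Trans. Comput. Log. \textbf{12} (2011), Article 24.

\bibitem{bulatov-jeavons}
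A.~Bulatov and P.~Jeavons, \emph{Algebraic structures in combinatorial
problems}, Technical Report MATH-AL-4-2001, TU Dresden, 2001.

\bibitem{BJK}
A.~Bulatov, P.~Jeavons and A.~Krokhin, \emph{Classifying the complexity of
constraints using finite algebras}, SIAM J. Comput. \textbf{34} (2005),
720--742.

\bibitem{hell-rafiey}
P.~Hell and A.~Rafiey, \emph{The dichotomy of list homomorphisms for digraphs},
Proc. SODA 2011, 1703--1713.

\bibitem{hobby-mckenzie}
D.~Hobby and R.~McKenzie, \emph{The Structure of Finite Algebras},
Contemp. Math. \textbf{76}, Amer. Math. Soc., 1988.

\bibitem{kazda-maltsev}
A.~Kazda, \emph{Maltsev digraphs have a majority polymorphism}, European J.
Combin. \textbf{32} (2011), 390--397.

\bibitem{kazda}
A.~Kazda, \emph{CSP for binary conservative relational structures}, Algebra
Universalis \textbf{75} (2016), 75--84; arXiv:1112.1099.

\bibitem{kearnes-szendrei}
K.~Kearnes and \'A.~Szendrei, \emph{The relationship between two commutators},
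Internat. J. Algebra Comput. \textbf{8} (1998), 497--531.

\bibitem{valeriote}
M.~Valeriote, \emph{A subalgebra intersection property for congruence
distributive varieties}, Canad. J. Math. \textbf{61} (2009), 451--464.

\bibitem{vodolazskiy}
E.~Vodolazskiy, \emph{Second order conservative languages with a Maltsev
polymorphism also have a majority polymorphism}, arXiv:1702.07267, 2017.

\end{thebibliography}

\end{document}
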